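\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hx}[1]{\langle #1\rangle}

\begin{document}

\title{Singer-invariant triangle designs and multiplicative partitions of binary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A triangle design in $\PG(n-1,2)$ is a partition of the lines into triples of pairwise intersecting, non-concurrent lines. We prove that a triangle design invariant under a Singer cycle exists for every $n\equiv1\pmod 6$. This condition is necessary. Its sufficiency was conjectured by Shi, Li and Krotov, who found the designs for $n=7,13,19$ by computer.

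We also show that a triangle design invariant under the whole normalizer of a Singer cycle exists if and only if every prime divisor of $n$ is congruent to $1$ modulo $6$.
\end{abstract}

\section{Introduction}

\IEEEPARstart{M}{any} known designs over finite fields have been found by prescribing a Singer cycle as an automorphism. The best known example is the binary Steiner structure of dimension $13$, which is invariant under the normalizer of a Singer cycle~\cite{BEOVW}. Difference methods for such designs, and for more general decompositions of projective spaces, are developed in~\cite{BN}, \cite{BNW}.

We identify the points of $\PG(n-1,2)$, $n>1$, with the nonzero elements of $F=\FF_{2^n}$, and the lines with the sets $\{x,y,x+y\}$. The group $F^*$, acting by multiplication, is the \emph{Singer group}; its \emph{normalizer} is $F^*\rtimes\Aut(F)$. A \emph{triangle} consists of the three lines that join three non-collinear points in pairs. A \emph{triangle design} is a partition of the set of all lines into triangles.

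Partitions of Steiner triple systems into triangles were considered by Mullin, Poplove and Zhu~\cite{MPZ} and by Hor\'ak and Rosa~\cite{HR}. Shi, Li and Krotov~\cite{SLK} constructed, for every $n\equiv1\pmod6$, a triangle design in $\PG(n-1,2)$ that covers all points equally often. They also showed that a Singer-invariant triangle design exists if and only if $\ZZ_{2^n-1}\setminus\{0\}$ has a partition into $18$-sets of the form
\begin{equation}\label{eq:18}
Z(a)\cup Z(b)\cup Z(a+b),
\end{equation}
where $Z(a)$ is the closure of $\{a\}$ under negation and the Zech logarithm. This forces $n\equiv1\pmod 6$, and they conjectured that the partition exists for all such $n$~\cite[Conjecture~1]{SLK}. They solved the cases $n=7,13,19$ by computer, with designs invariant under the normalizer. To our knowledge, no other case has been settled. Without the Zech logarithm, the question is Heffter's difference problem, solved by Peltesohn~\cite{Pel}.

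In this paper, we prove the conjecture for all $n$, and we determine all $n$ for which the normalizer can be prescribed. The three known designs are the only results of a computer search that we use.

The proof rests on the following observation. The Singer orbits of lines can be regarded as cross-ratios. Five points of the projective line over $F$ have five cross-ratios, and if these are distinct, then \emph{any} three of them come from a triangle. We group the Singer orbits into Frobenius classes and use this freedom twice. First, it gives an absorbing set with only nine classes for each class that may be removed from it. Second, it makes an alternating search grow by a factor of about five at each step, so a maximum packing misses very few classes. The general frameworks are known: absorption was systematized by R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}, absorbers with a flexible subset appear in the work of Montgomery~\cite{Mon}, and switching arguments for large matchings go back to Woolbright~\cite{Woo} and Brouwer~\cite{Bro}, among others. The five-point property makes them efficient enough to work for all $n\ge31$. The remaining case $n=25$ is solved with the help of the subfield $\FF_{32}$.

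Section~\ref{s:back} introduces the notation and the tools. In Section~\ref{s:part}, we partition the Frobenius classes into triples. Triangle designs are derived in Section~\ref{s:des}, and Section~\ref{s:conc} lists some open questions.

\section{Background material}\label{s:back}

\subsection{Hexagons and classes}

Let $n>1$ be coprime to $6$. The group $\Gamma=\PGL(2,2)$ is generated by $x\mapsto x+1$ and $x\mapsto1/x$. Since $n$ is odd, it acts semiregularly on $F\setminus\FF_2$. The orbit $\hx x$ of $x$ is called a \emph{hexagon}, as in~\cite{BN}. The hexagons correspond to the sets $Z(a)$ under the discrete logarithm.

The group $\Aut(F)$ commutes with $\Gamma$, and their orders are coprime. Hence a field automorphism that fixes $\hx x$ also fixes~$x$. Put
$$G=\Gamma\times\Aut(F),\qquad g=|G|=6n .$$
If $x$ generates $F$ over $\FF_2$, then its $G$-orbit $[x]$ is called a \emph{class} of $F$; for other $x$, the symbol $[x]$ is undefined. A class has $g$ elements and consists of $n$ hexagons, which $\Aut(F)$ permutes regularly. We write $\KK$ for the set of classes and $K$ for their number.

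Three distinct hexagons, or three distinct classes, form a \emph{good triple} if they have representatives $x,y,z$ with $xyz=1$. A set of hexagons or classes \emph{splits} if it can be partitioned into good triples.

\begin{lemma}[{\cite[Sect.~3]{SLK}, \cite{data}}]\label{l:SLK}
\begin{itemize}
\item[\rm(i)] A Singer-invariant triangle design in $\PG(n-1,2)$ exists if and only if $n\equiv1\pmod6$ and the set of all hexagons splits. Here, representatives $x,y,z$ of a good triple correspond to the orbit of triangles with vertices $t$, $tx$, $txy$, where $t\in F^*$.
\item[\rm(ii)] For $n=7,13,19$, there is a triangle design invariant under the normalizer.
\end{itemize}
\end{lemma}

\begin{lemma}\label{l:norm}
Let $n\equiv1\pmod6$. A triangle design in $\PG(n-1,2)$ invariant under the normalizer exists if and only if, for every divisor $d>1$ of $n$, the set of classes of $\FF_{2^d}$ splits.
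\end{lemma}
\begin{proof}
Suppose that the classes split. Choose representatives with product $1$ for each good triple of classes, and take all their conjugates. This splits the hexagons of $F$, and the design from Lemma~\ref{l:SLK}(i) is invariant under $\Aut(F)$.

Conversely, an invariant design gives a partition of the hexagons into good triples that are permuted by $\Aut(F)$. An automorphism that maps a hexagon into its own triple fixes that triple. Its order is coprime to $6$, so it fixes all three hexagons. Thus the hexagons of a triple generate the same subfield $\FF_{2^d}$ and lie in three distinct classes of that subfield. The orbits of triples give the required partitions.
\end{proof}

\subsection{Cross-ratios}

Let $P=F\cup\{\infty\}$. For every $3$-subset $T$ of $P$, fix $\varphi_T\in\PGL(2,F)$ with $\varphi_T(T)=\{\infty,0,1\}$. This map is unique up to composition with an element of $\Gamma$. For $c\in P\setminus T$, the hexagon $\hx{\varphi_T(c)}$ consists of the six cross-ratios of $T\cup\{c\}$, so it depends only on the $\PGL(2,F)$-orbit of this $4$-set. We denote it by $\hx{Tc}$ and put $[Tc]=[\varphi_T(c)]$. We omit braces and commas in this notation; for example, $\hx{\infty01x}=\hx x$ and $\hx{\infty0xy}=\hx{x/y}$.

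\begin{lemma}\label{l:five}
The hexagons of any three $4$-subsets of a $5$-subset of $P$ have representatives with product $1$.
\end{lemma}
\begin{proof}
The three subsets have two common points, which we may take to be $\infty$ and $0$. If the other points are $x,y,z$, then the representatives are $x/y$, $y/z$, $z/x$.
\end{proof}

Let $n'$ be the largest proper divisor of $n$, and put $\eps=(2^{n'}+1)/K$.

\begin{lemma}\label{l:rand}
Let $T$ and $T'$ be distinct $3$-subsets of $P$.
\begin{itemize}
\item[\rm(i)] For each class $v$, exactly $g$ points $c\in P$ satisfy $[Tc]=v$.
\item[\rm(ii)] The class $[Tc]$ is undefined for at most $\eps gK$ points $c\in P$.
\item[\rm(iii)] At most $\eps gK$ points $c\in P$ satisfy $[Tc]=[T'c]$.
\end{itemize}
For uniformly random $c\in P$, these events have probability at most $1/K$, $\eps$, $\eps$, respectively.
\end{lemma}
\begin{proof}
The map $\varphi_T$ permutes $P$, and at most $2^{n'+1}$ points of $P$ are not generators of $F$. This gives (i) and (ii).

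In (iii), the point $c$ is fixed by $\varphi_T^{-1}\gamma\varphi_{T'}$ for one of the $g$ elements $\gamma\in G$. This semilinear map sends $T'$ to $T$, so it is not the identity. If it has three fixed points, then it is conjugate to a nontrivial field automorphism. In any case it has at most $2^{n'}+1=\eps K$ fixed points. The last claim follows from $gK\le|P|$.
\end{proof}

Consider the $5$-subsets of $P$ whose five $4$-subsets have defined and distinct classes. For each $\PGL(2,F)$-orbit of such $5$-sets, call the set of these five classes a \emph{block}. Blocks are counted with multiplicity. By Lemma~\ref{l:five}, any three classes of a block form a good triple. Let $\lambda(u,v)$ be the number of blocks containing distinct classes $u$ and $v$, let $\lambda(u,u)=0$, and put $\lambda=g^2/6$. The next lemma shows that the blocks nearly form a $2$-design of index $\lambda$.

\begin{lemma}\label{l:blocks}
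\begin{itemize}
\item[\rm(i)] For all classes $u,v$, we have $\lambda(u,v)\le\lambda$. Moreover, $\sum_{v\in\KK}(\lambda-\lambda(u,v))\le12\eps K\lambda$.
\item[\rm(ii)] The number of blocks containing three distinct classes $u,v,z$ is at most half the number of pairs $(x,y)\in u\times v$ with $x/y\in z$.
\end{itemize}
\end{lemma}
\begin{proof}
A $5$-set that defines a block has trivial stabilizer in $\PGL(2,F)$, because its five classes are distinct. Each of its orderings is equivalent to a unique tuple $(\infty,0,1,x,y)$, and distinct orderings give distinct tuples. Deleting $y$, $x$, $1$ from the tuple gives the classes $[x]$, $[y]$, $[x/y]$, respectively. Hence each block containing $u$ and $v$ arises from exactly six pairs $(x,y)\in u\times v$. If it also contains $z$, then two of these pairs have $x/y\in z$. This proves (ii) and $\lambda(u,v)\le\lambda$.

Now fix $x\in u$ and apply Lemma~\ref{l:rand} to the four $3$-subsets of $\{\infty,0,1,x\}$. The number of $y$ for which $(\infty,0,1,x,y)$ does not define a block is at most $4g+4\eps gK+6\eps gK\le12\eps gK$. Summing over $x\in u$ and dividing by $6$ finishes the proof.
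\end{proof}

\subsection{Concentration inequalities}

\begin{lemma}[Azuma~\cite{Azu}, Freedman~\cite{Fre}]\label{l:conc}
Let $S_0=0,S_1,S_2,\ldots$ be a real martingale with $|S_j-S_{j-1}|\le B$. Let $V_k$ be the sum of the conditional variances of its first $k$ increments. For $\eta,V>0$,
\begin{gather}
\Pr(S_k\le-\eta)\le\exp\Big(-\frac{\eta^2}{2kB^2}\Big),\label{eq:azuma}\\
\Pr\big(|S_k|\ge\eta\text{ and }V_k\le V\text{ for some }k\big)\le2\exp\Big(-\frac{\eta^2}{2V+2B\eta/3}\Big).\label{eq:freedman}
\end{gather}
\end{lemma}

\section{Partitions of the set of classes}\label{s:part}

Throughout this section, $n\equiv1\pmod6$ and $n\ge31$. Then
\begin{equation}\label{eq:num}
K\ge11\,545\,611,\qquad n\eps\le10^{-5}.
\end{equation}
Indeed, for $n=31,37,43$ we have $n'=1$ and $K=(2^n-2)/(6n)$. For $n\ge49$ we have $n'\le n/5$ and $K\ge2^{n-1}/(6n)$. We also fix a set $E\subset\KK$ of excluded classes with $|E|\le10^{-5}K$.

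\begin{proposition}\label{p:abs}
There are sets $R\subset U\subset\KK\setminus E$ with the following properties.
\begin{itemize}
\item[\rm(A)] If $R'\subseteq R$ and $3$ divides $|U\setminus R'|$, then $U\setminus R'$ splits.
\item[\rm(B)] For every $y\in\KK$ and every $S\subseteq R$ with $|S|\le2K/750$, some two classes of $R\setminus S$ form a good triple with $y$.
\item[\rm(C)] For all $L,L'\subseteq\KK$, the number of pairs $(x,y)$ with $[x]\in L$, $[y]\in L'$, $[x/y]\in U$ is at most
$$g^2\Big(0.19\,|L||L'|+\frac K{3000}\sqrt{|L||L'|}\Big).$$
\end{itemize}
\end{proposition}

\begin{proof}
We build $U$ by random \emph{trials}. A trial is given $k$ distinct $3$-subsets $T_1,\ldots,T_k$ of $P$ and draws a fresh uniformly random $c\in P$. The points $\varphi_{T_i}(c)$ are its \emph{samples}. The trial succeeds if the classes $[T_ic]$ are defined, distinct, not in $E$, and not yet in $U$. In that case they are added to $U$; otherwise the trial is repeated.

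In the first phase, we take $k=1$ and $T_1=\{\infty,0,1\}$ until $s=\lceil K/100\rceil$ classes have been chosen. They form $R$, which is a uniformly random $s$-subset of $\KK'=\KK\setminus E$. We declare them \emph{active}.

The second phase has $s-2$ steps. At each step, choose three active classes $v_1,v_2,v_3$ and elements $a,e,b$ with $a\in v_1$, $e/a\in v_3$, $b\in v_2$, $b\ne e$. The points $\infty,0,1,a,b,e$ are distinct. Run trials with $k=8$ until the following classes are added:
\begin{equation}\label{eq:gadget}
\begin{aligned}
&&p_1&=[\infty1ac],& q_1&=[01ac],\\
w_2&=[\infty01c],& p_2&=[\infty0bc],& q_2&=[\infty1bc],\\
w_3&=[\infty0ac],& p_3&=[\infty0ec],& q_3&=[\infty aec].
\end{aligned}
\end{equation}
Then $v_1,v_2,v_3$ cease to be active, and $p_1,q_1$ become active. Apply Lemma~\ref{l:five} to $\{\infty,0,1,a,c\}$, $\{\infty,0,1,b,c\}$ and $\{\infty,0,a,e,c\}$. It shows that every $3$-subset of each of the sets
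\begin{equation}\label{eq:cliques}
\{v_1,w_2,w_3,p_1,q_1\},\qquad\{v_2,w_2,p_2,q_2\},\qquad\{v_3,w_3,p_3,q_3\}
\end{equation}
is good.

By Lemma~\ref{l:rand} and~\eqref{eq:num}, a trial of the first phase succeeds with probability at least $0.989$. After $j$ steps of the second phase, a trial fails with probability at most
$$8(s+8j+|E|)/K+36\eps\le0.081+64j/K .$$
Thus the process ends almost surely. The expected number of samples, including those of failed trials, is at most
$$\frac s{0.989}+\int_0^{K/100}\frac{8\,dj}{0.919-64j/K}=\frac s{0.989}+\frac K8\ln\frac{919}{279}<0.16K .$$
By Markov's inequality, the probability that there are more than $0.19K$ samples is less than $0.85$.

\emph{Property} (A) always holds. Regard the classes of $R'$ as already covered, and go through the steps in order. For $i=2,3$, take the triple $\{v_i,p_i,q_i\}$ if $v_i$ is uncovered, and $\{w_i,p_i,q_i\}$ otherwise. If some of $v_1,w_2,w_3$ are now uncovered, complete them to a triple with classes from $\{p_1,q_1\}$. All these triples are good by~\eqref{eq:cliques}. After each step, the uncovered classes among those introduced so far are all active. At the end, only two classes are active. The number of uncovered classes is divisible by $3$, so it is zero.

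\emph{Property} (B). Fix $y\in\KK$, and join two classes of $\KK'$ if they form a good triple with $y$. Every degree in this graph is at most $D=3g$. Indeed, two classes have $g^2$ pairs of representatives. The group of order $2n$ generated by inversion and $\Aut(F)$ acts semiregularly on these pairs and preserves the class of their product.

The average degree is at least $0.999D$. To see this, consider the $D$ sets $T$ that consist of two points of $\{\infty,0,1\}$ and one element of $y$, and take a random $c\in P$. If $[c]$ and $[Tc]$ are distinct classes outside $E\cup\{y\}$, then they are adjacent by Lemma~\ref{l:five}. For a given $T$, the probability that this happens and that $[Tc]$ differs from all the other $[T'c]$ is at least
$$1-2(|E|+1)/K-(D+2)\eps\ge0.999 .$$
Since $[c]$ takes each value with probability at most $1/|\KK'|$, the claim follows.

Put $\nu=D(s-1)/(|\KK'|-1)>5.57$. For $x\in R$, let $\nu d_x$ be the number of neighbors of $x$ in $R$. The two degree bounds give
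$$\EE\sum_{x\in R}d_x\ge0.999s,\qquad \EE\sum_{x\in R}d_x^2\le(1+1/\nu)s\le1.18s .$$
Let $S$ be a smallest subset of $R$ that meets all edges inside $R$, and put $\tau=|S|$. Then $\sum_{x\in S}d_x\ge\frac12\sum_{x\in R}d_x$. Every real $d$ satisfies $d\le1+\frac58(d-\frac35)^2$, the difference being $\frac58(d-\frac75)^2$. Therefore
$$\tau\ge\sum_{x\in R}\Big(\frac{d_x}2-\frac58\Big(d_x-\frac35\Big)^2\Big)=\sum_{x\in R}\big(1.25d_x-0.625d_x^2-0.225\big),$$
and $\EE\tau>0.286s$. Replacing one element of $R$ changes $\tau$ by at most $1$. Exposing the elements of $R$ one at a time and using~\eqref{eq:azuma}, we get
$$\Pr(\tau\le0.267s)\le\exp(-0.019^2s/2)\le\exp(-1.8\cdot10^{-6}K)<0.02/K .$$
As $0.267s>2K/750$, property (B) fails with probability less than $0.02$.

\emph{Property} (C). Let $\chi$ be a nontrivial character of $F^*$, extended by $\chi(0)=\chi(\infty)=0$. Define
$$\psi(x)=\frac1g\sum_{\gamma\in G}\chi(\gamma x),\qquad x\in P .$$
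This function is real, has mean zero, and satisfies $|\psi|\le1$. Let $\ell$ be the least prime divisor of $n$. The order of $2$ modulo the order of $\chi$ is a divisor of $n$ larger than $1$, so it is odd and at least $\ell$. Hence there are at least $2\ell$ distinct characters $\chi^{\pm2^i}$. By orthogonality, their average has mean square at most $1/(2\ell)$ on $P$. The same bound holds for $\psi$, which is an average of $G$-translates of that function.

Given the previous trials, every sample of the next trial is uniform on $P$. So the sum of $\psi$ over the samples, accumulated trial by trial, is a martingale. A trial with $k$ samples gives an increment of absolute value at most $8$ and conditional variance at most $k^2/(2\ell)\le4k/\ell$. Apply~\eqref{eq:freedman} with $\eta=K/3000$ and $V=0.76K/\ell$. The probability that there are at most $0.19K$ samples, while for some $\chi$ the final sum has absolute value at least $K/3000$, is at most
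$$2^{n+1}\exp\Big(-\frac K{1.368\cdot10^7/\ell+16\,000}\Big)<0.05 .$$
Here the fraction exceeds $25.2$ for $n=\ell=31$, and it exceeds $2n$ for $n\ge37$.

Since $0.85+0.02+0.05<1$, there is an outcome in which (B) holds, there are at most $0.19K$ samples, and all these sums have absolute value less than $K/3000$. Fix such an outcome. For $x\in F^*$, let $\omega(x)$ count the pairs of a sample $\sigma$ and an element $\gamma\in G$ with $\gamma\sigma=x$. Then $\omega(x)\ge1$ whenever $[x]\in U$, and
$$\sum_x\omega(x)\le0.19|F^*|,\qquad\Big|\sum_x\omega(x)\chi(x)\Big|\le\frac{gK}{3000}\quad(\chi\ne1).$$
Expand $\omega$ in characters. The Cauchy--Schwarz inequality and Parseval's identity give, for all $A,A'\subseteq F^*$,
$$\sum_{x\in A,\ y\in A'}\omega(x/y)\le0.19|A||A'|+\frac{gK}{3000}\sqrt{|A||A'|}.$$
Taking for $A$ and $A'$ the unions of the classes in $L$ and $L'$ proves (C).
\end{proof}

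A family of disjoint good triples of classes will be called a \emph{packing}.

\begin{proposition}\label{p:near}
Let $U$ satisfy {\rm(C)}. A maximum packing $M$ in $Y=\KK\setminus(E\cup U)$ misses fewer than $K/750$ classes of $Y$.
\end{proposition}

\begin{proof}
Let $L$ be the set of missed classes, and suppose that $h=|L|\ge K/750$. We define sets $L=L_0\subseteq L_1\subseteq\dots\subseteq L_5$, and we give the classes of $L$ \emph{rank} $0$.

Suppose that $L_i$ is defined, where $i\le4$. An \emph{$i$-pair} for a class $z$ is a set $\{u,y\}$ such that $u\in L$, $y\in L_i$, and $u,y,z$ are three distinct classes of some block. Call $z$ \emph{$i$-rich} if no set of at most $10$ classes meets all its $i$-pairs. Every triple of $M$ that has no rank yet and contains an $i$-rich class receives rank $i+1$. One $i$-rich class in it is chosen as its \emph{head}. Its other two classes receive rank $i+1$. The set $L_{i+1}$ consists of all classes of rank at most $i+1$; heads have no rank.

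We first show that a few ranked classes can be freed simultaneously.
\begin{itemize}
\item[(*)] \emph{Let $W\subseteq L_k$, where $k\le4$, and suppose that $\sum_{y\in W}(1+\operatorname{rank}y)\le12$. Then some maximum packing in $Y$ misses $W$ and contains every triple of $M$ that is disjoint from $W$ and is unranked or has rank at least $k$.}
\end{itemize}
We use induction on the sum of the ranks in $W$. If this sum is zero, take $M$. Otherwise, let $y\in W$ have the largest rank $j\ge1$, let $\Delta\in M$ contain $y$, and let $z$ be the head of $\Delta$. As $|W\setminus\Delta|\le10$, there is a $(j-1)$-pair $\{u,y'\}$ for $z$ disjoint from $W\setminus\Delta$. The set $W'=(W\setminus\Delta)\cup\{u,y'\}$ satisfies the hypothesis with $k=j$ and has a smaller sum of ranks. Neither $u$ nor $y'$ lies in a triple of $M$ that is unranked or has rank at least $j$. So the packing obtained for $W'$ contains $\Delta$ and all the triples that we have to keep. Replacing $\Delta$ by $\{z,u,y'\}$ proves (*).

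We draw two consequences.
\begin{itemize}
\item[(a)] \emph{No block contains a class of $L$ and two further classes of $L_4$.}
\item[(b)] \emph{For $i\le4$, each triple $\Delta\in M$ contains at most one $i$-rich class.}
\end{itemize}
If (a) failed, we could free the three classes by (*) and add them to the packing as a new triple. In particular, no $i$-rich class lies in $L_4$, which proves (b) when $\Delta$ has rank at most $4$. If any other $\Delta$ contains two $i$-rich classes, choose disjoint $i$-pairs for them. By (*), we can free both pairs while keeping $\Delta$. Then $\Delta$ can be replaced by two triples, a contradiction.

Let $a_i$ be the number of $i$-rich classes in $Y$. By (a), all of them are covered by $M$. Hence (b) gives
\begin{equation}\label{eq:grow}
|L_{i+1}|\ge h+2a_i,\qquad a_i\le|M|\le K/3 .
\end{equation}

Fix $i\le4$ and put $r=|L_i|$. We count the quadruples $(B,u,y,z)$ in which $B$ is a block and $u\in L$, $y\in L_i$, $z$ are distinct classes of $B$. By Lemma~\ref{l:blocks}(i), there are at least $3\lambda h(r-12\eps K)$ of them. On the other hand:
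\begin{itemize}
\item Every $z$ occurs in at most $\lambda h$ quadruples, because $B$ and $u$ determine $y$ by (a).
\item If $z$ is not $i$-rich, then it occurs in at most $20\lambda$ quadruples. Indeed, $B$ must contain $z$ and one of at most $10$ other fixed classes, and by (a) each $B$ admits at most two pairs $(u,y)$.
\item By Lemma~\ref{l:blocks}(ii) and (C), at most $3\lambda\big(0.19hr+\frac K{3000}\sqrt{hr}\big)$ quadruples have $z\in U$.
\end{itemize}
Consequently,
$$3h(r-12\eps K)\le h(a_i+|E|)+20K+0.57hr+\frac K{1000}\sqrt{hr}.$$
Put $x_i=|L_i|/h$. From $K/h\le750$ and~\eqref{eq:num}, we have $20K/h^2<0.98$ and $(36\eps K+|E|)/h<0.02$. Dividing by $h^2$, we find
$$a_i/h\ge2.43x_i-0.75\sqrt{x_i}-1 .$$
The right-hand side increases for $x_i\ge1$. Starting from $x_0=1$ and using~\eqref{eq:grow}, we obtain
$$x_1\ge2.36,\qquad x_2\ge8,\qquad x_3\ge33,\qquad x_4\ge150 .$$
Then $a_4>350h>K/3$, which contradicts~\eqref{eq:grow}.
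\end{proof}

The two propositions combine to give an exact partition.

\begin{theorem}\label{t:part}
Let $n\equiv1\pmod6$ and $n\ge31$. If $E\subset\KK$, $|E|\le10^{-5}K$, and $3$ divides $K-|E|$, then $\KK\setminus E$ splits.
\end{theorem}
\begin{proof}
Take $R$ and $U$ from Proposition~\ref{p:abs} and $M$ from Proposition~\ref{p:near}. Fewer than $K/750$ classes of $\KK\setminus(E\cup U)$ are missed by $M$. By (B), we can cover them one after another by disjoint good triples, each using two classes of $R$. The number of unused classes of $U$ is divisible by $3$, so they split by (A).
\end{proof}

\section{Singer-invariant triangle designs}\label{s:des}

We begin with the larger of the two groups.

\begin{theorem}\label{t:norm}
For $n>1$, the space $\PG(n-1,2)$ has a triangle design invariant under the normalizer of the Singer group if and only if every prime divisor of $n$ is congruent to $1$ modulo $6$.
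\end{theorem}
\begin{proof}
Suppose that the design exists. Then $n\equiv1\pmod6$ by Lemma~\ref{l:SLK}(i). For a prime $p$ dividing $n$, the field $\FF_{2^p}$ has $(2^p-2)/(6p)$ classes. By Lemma~\ref{l:norm}, this number is divisible by $3$. Thus $2^p\equiv2\pmod9$, that is, $p\equiv1\pmod6$.

Conversely, suppose that every divisor $e$ of $n$ is congruent to $1$ modulo $6$, so that $18$ divides $2^e-2$. Let $d>1$ divide $n$. By M\"obius inversion, $\FF_{2^d}$ has $\frac1{6d}\sum_{e\mid d}\mu(d/e)(2^e-2)$ classes, which is a multiple of $3$. For $d\ge31$, they split by Theorem~\ref{t:part} with $E=\emptyset$. The other possible values are $d=7,13,19$, and for them the classes split by Lemmas~\ref{l:SLK}(ii) and~\ref{l:norm}. Lemma~\ref{l:norm} now gives the design.
\end{proof}

If $n$ has a prime divisor congruent to $5$ modulo $6$, then the Frobenius symmetry has to be broken. For large $n$, it is enough to break it on a few classes.

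\begin{proposition}\label{p:comp}
If $n\equiv1\pmod6$ and $n\ge49$, then the set of hexagons of $F$ splits.
\end{proposition}
\begin{proof}
Start with a set $E$ of at most two classes such that $3$ divides $K-|E|$. Let $X$ consist of the hexagons that lie in these classes or in proper subfields. The total number $(2^n-2)/6$ of hexagons is divisible by $3$, and so is the number $n(K-|E|)$ of hexagons outside $X$. Hence we can group $X$ into triples, not necessarily good.

We cover each of these triples together with nine new classes, which are then added to $E$. Since $|X|\le2n+2^{n/5}$, at all times $|E|\le2+3|X|\le10^{-5}K$.

Let $\{v_1,v_2,v_3\}$ be one of the triples, and let $t\in v_1$. By Lemma~\ref{l:rand}, there is $a\in F$ such that the hexagons
$$w_1=\hx{\infty01a},\qquad p_1=\hx{\infty0ta},\qquad q_1=\hx{\infty1ta}$$
lie in three distinct classes outside $E$. Choose $e$ and $b$ with $e/a\in v_3$, $b\in v_2$, $b\ne e$. The points $\infty,0,1,a,b,e$ are distinct. By Lemma~\ref{l:rand} again, there is $c$ such that the hexagons
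\begin{align*}
w_2&=\hx{\infty01c},& p_2&=\hx{\infty0bc},& q_2&=\hx{\infty1bc},\\
w_3&=\hx{\infty0ac},& p_3&=\hx{\infty0ec},& q_3&=\hx{\infty aec}
\end{align*}
lie in six further distinct classes outside $E$. Take the triple $\{w_1,w_2,w_3\}$ and, for $i=1,2,3$, the triple $\{v_i,p_i,q_i\}$ and the images of $\{w_i,p_i,q_i\}$ under the $n-1$ nontrivial field automorphisms. All of them are good by Lemma~\ref{l:five}. They cover $v_1,v_2,v_3$ and each hexagon of the nine classes exactly once.

When $X$ is exhausted, $\KK\setminus E$ splits by Theorem~\ref{t:part}. Taking conjugates splits the remaining hexagons.
\end{proof}

For $n=25$, we need a small hypergraph packing. A \emph{tripod} is a set of three distinct $3$-subsets of a $4$-set. Decompositions into tripods were studied by Bermond, Germa and Sotteau~\cite{BGS}. We give a direct proof of the case with a prescribed remainder that we use.

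\begin{lemma}\label{l:33}
Remove, from the family of all $3$-subsets of a $33$-set, two subsets with two common points. The remaining subsets can be partitioned into tripods.
\end{lemma}
\begin{proof}
All $3$-subsets of the $9$-set $\ZZ_7\cup\{\alpha,\beta\}$ are partitioned by the translates modulo $7$ of the tripods
\begin{equation}\label{eq:9}
\{\alpha\beta0,\alpha01,\beta01\},\quad\{\alpha02,\alpha04,024\},\quad\{\beta02,\beta03,023\},\quad\{012,014,124\}.
\end{equation}
For a $3$-set $B$ and $x\notin B$, let $(x;B)$ be the tripod of the $3$-subsets of $B\cup\{x\}$ that contain $x$.

Suppose that we have a family of disjoint tripods on a set $O$ with $|O|\equiv3\pmod6$. We extend it to $O\cup N$, where $N$ consists of six new points. Take a Steiner triple system on $O$ with a parallel class; Bose's construction~\cite{Bose} provides one. Add the tripods $(x;B)$ for all $x\in N$ and all triples $B$ of the system outside the parallel class. For each triple $C=\{c_0,c_1,c_2\}$ of the parallel class and each $i\in\ZZ_3$, add the tripods $(c_i;B)$, where $B$ runs over the lines of a Fano plane on $N\cup\{c_{i+1}\}$. Now every $3$-set meeting both $O$ and $N$ is covered exactly once. We finish in one of two ways.
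\begin{itemize}
\item[(i)] Write $N=A\cup B$ with $A=\{a,a',a''\}$ and $B=\{b,b',b''\}$. Add $(x;B)$ for $x\in A$ and $(x;A)$ for $x\in B$. In $(b;A)$, replace $\{a,a',b\}$ by $A$. In $(a;B)$, replace $\{a,b,b'\}$ by $B$. This leaves two new uncovered $3$-sets, with two common points.
\item[(ii)] If some $3$-subset $C$ of $O$ is uncovered, label the triple system so that $C$ is in the parallel class. Omit the tripods associated with $C$, and use~\eqref{eq:9} on $C\cup N$ instead. This reduces the number of uncovered $3$-sets by one.
\end{itemize}
Start with~\eqref{eq:9} and extend by (i), (ii), (ii), (i). On $15$, $21$, $27$, $33$ points, this leaves $2$, $1$, $0$, $2$ uncovered $3$-sets, respectively.
\end{proof}

\begin{proposition}\label{p:25}
The set of hexagons of $F=\FF_{2^{25}}$ splits.
\end{proposition}
\begin{proof}
The elements of $F\setminus\FF_{32}$ have degree $5$ over $\FF_{32}$, so $\PGL(2,32)$ acts on them semiregularly. We call its $1025$ orbits \emph{bundles}. The hexagons in the bundle of $x$ are the $\hx{Tx}$, one for each $3$-subset $T$ of $\FF_{32}\cup\{\infty\}$. By Lemma~\ref{l:five}, tripods correspond to good triples. The hexagons $\hx x$ and $\hx{\alpha x}$ correspond to $\{\infty,0,1\}$ and $\{\infty,0,\alpha^{-1}\}$. Thus Lemma~\ref{l:33} yields the following.
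\begin{itemize}
\item[(**)] \emph{For $x\in F\setminus\FF_{32}$ and $\alpha\in\FF_{32}\setminus\FF_2$, the hexagons in the bundle of $x$ other than $\hx x$ and $\hx{\alpha x}$ split.}
\end{itemize}

Fix $\theta\in F\setminus\FF_{32}$, and regard the polynomials of degree at most $2$ over $\FF_{32}$ as a projective plane. Of its $1057$ lines, $32$ consist of the multiples of a linear polynomial. Each of the other $1025$ lines is spanned by coprime polynomials $f_1,f_2$, and we assign to it the bundle of $f_1(\theta)/f_2(\theta)$. If two lines receive the same bundle, then they have bases $f_1,f_2$ and $f_3,f_4$ with $(f_1f_4-f_2f_3)(\theta)=0$. This polynomial has degree at most $4$, so it is zero, and the lines coincide by coprimality. Hence the assignment is a bijection.

Take a maximum family of disjoint non-concurrent triples of these $1025$ lines. Suppose that at least four lines are left. They all pass through one point, so at most $33$ are left, and the family has at least $330$ triples. Some triple therefore has no line through that point. Two of its lines and four of the leftover lines form two non-concurrent triples, contrary to maximality. So we can choose $340$ disjoint non-concurrent triples.

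For each chosen triple, let $f_1,f_2,f_3$ be its vertices, and put
$$x=f_1(\theta)/f_2(\theta),\qquad y=f_2(\theta)/f_3(\theta),\qquad z=f_3(\theta)/f_1(\theta).$$
Take the good triples of hexagons represented by $(x,y,z)$ and $(\alpha x,\alpha y,\alpha^{-2}z)$, for any $\alpha\in\FF_{32}\setminus\FF_2$.

Five bundles are still untouched. Let $x_1,\ldots,x_5$ represent them, and let $\alpha_1,\ldots,\alpha_5$ represent the five hexagons of $\FF_{32}$. Take the good triples $\{\hx{\alpha_i},\hx{x_i},\hx{\alpha_ix_i}\}$. What remains of each bundle splits by (**).
\end{proof}

\begin{theorem}\label{t:main}
For $n>1$, the space $\PG(n-1,2)$ has a Singer-invariant triangle design if and only if $n\equiv1\pmod6$.
\end{theorem}
\begin{proof}
Necessity is part of Lemma~\ref{l:SLK}(i). The primes $n=7,13,19,31,37,43$ are covered by Theorem~\ref{t:norm}. For $n=25$ and $n\ge49$, combine Lemma~\ref{l:SLK}(i) with Propositions~\ref{p:25} and~\ref{p:comp}.
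\end{proof}

Taking discrete logarithms, we obtain \cite[Conjecture~1]{SLK} in its original form.

\begin{corollary}
For every $n\equiv1\pmod6$, the set $\ZZ_{2^n-1}\setminus\{0\}$ can be partitioned into $18$-sets of the form~\eqref{eq:18}.
\end{corollary}

\section{Concluding remarks}\label{s:conc}

We have determined the dimensions in which a binary projective space has a triangle design invariant under the Singer group, and those in which it has one invariant under the normalizer. For $n\ge31$, the proof is probabilistic. It would be interesting to have a direct description of the triples, comparable to Peltesohn's solution of Heffter's problem.

Two natural extensions are not treated here. One is the group divisible version from~\cite{SLK}, in which the lines inside the members of a Desarguesian spread are omitted. The other is the case of $\PG(n-1,q)$ with $q>2$. Lemma~\ref{l:five} holds over every field, but a complete answer in either setting would also require a separate treatment of the parameters with few classes.

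\begin{thebibliography}{99}

\bibitem{Azu} K.~Azuma, ``Weighted sums of certain dependent random variables,'' \emph{T\^ohoku Math. J.}, vol.~19, pp.~357--367, 1967.

\bibitem{BGS} J.-C.~Bermond, A.~Germa, and D.~Sotteau, ``Hypergraph-designs,'' \emph{Ars Combin.}, vol.~3, pp.~47--66, 1977.

\bibitem{Bose} R.~C.~Bose, ``On the construction of balanced incomplete block designs,'' \emph{Ann. Eugenics}, vol.~9, pp.~353--399, 1939.

\bibitem{BEOVW} M.~Braun, T.~Etzion, P.~R.~J.~\"Osterg{\aa}rd, A.~Vardy, and A.~Wassermann, ``Existence of $q$-analogs of Steiner systems,'' \emph{Forum Math. Pi}, vol.~4, e7, 2016.

\bibitem{Bro} A.~E.~Brouwer, ``On the size of a maximum transversal in a Steiner triple system,'' \emph{Canad. J. Math.}, vol.~33, pp.~1202--1204, 1981.

\bibitem{BN} M.~Buratti and A.~Naki\'c, ``Designs over finite fields by difference methods,'' \emph{Finite Fields Appl.}, vol.~57, pp.~128--138, 2019.

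\bibitem{BNW} M.~Buratti, A.~Naki\'c, and A.~Wassermann, ``Graph decompositions in projective geometries,'' \emph{J. Combin. Des.}, vol.~29, pp.~141--174, 2021.

\bibitem{Fre} D.~A.~Freedman, ``On tail probabilities for martingales,'' \emph{Ann. Probab.}, vol.~3, pp.~100--118, 1975.

\bibitem{HR} P.~Hor\'ak and A.~Rosa, ``Decomposing Steiner triple systems into small configurations,'' \emph{Ars Combin.}, vol.~26, pp.~91--105, 1988.

\bibitem{data} X.~Li and D.~Krotov, ``Symmetric triangle designs and group divisible triangle designs in $\PG(n-1,2)$,'' Mendeley Data, 2025, doi:10.17632/rskwsgp5y4.1.

\bibitem{Mon} R.~Montgomery, ``Spanning trees in random graphs,'' \emph{Adv. Math.}, vol.~356, 106793, 2019.

\bibitem{MPZ} R.~C.~Mullin, A.~L.~Poplove, and L.~Zhu, ``Decomposition of Steiner triple systems into triangles,'' \emph{J. Combin. Math. Combin. Comput.}, vol.~1, pp.~149--174, 1987.

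\bibitem{Pel} R.~Peltesohn, ``Eine L\"osung der beiden Heffterschen Differenzenprobleme,'' \emph{Compositio Math.}, vol.~6, pp.~251--257, 1939.

\bibitem{RRS} V.~R\"odl, A.~Ruci\'nski, and E.~Szemer\'edi, ``A Dirac-type theorem for $3$-uniform hypergraphs,'' \emph{Combin. Probab. Comput.}, vol.~15, pp.~229--251, 2006.

\bibitem{SLK} M.~Shi, X.~Li, and D.~S.~Krotov, ``Triangle decompositions of $\PG(n-1,2)$,'' \emph{Discrete Math.}, vol.~349, no.~1, 114664, 2026; arXiv:2407.19157.

\bibitem{Woo} D.~E.~Woolbright, ``An $n\times n$ Latin square has a transversal with at least $n-\sqrt n$ distinct symbols,'' \emph{J. Combin. Theory Ser. A}, vol.~24, pp.~235--237, 1978.

\end{thebibliography}

\end{document}
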